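\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\kbar{\overline{k}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\O{\mathcal{O}}
\def\Obar{\overline{\mathcal{O}}}
\def\L{\mathcal{L}}
\def\Ct{\tilde{C}}
\def\hl{h_{\mathrm{lin}}}
\def\hq{h_{\mathrm{quad}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Integral points of given degree]{Integral points of given degree on affine curves over a fixed number field}
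\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an affine curve has infinitely many $S$-integral points of degree exactly $d$, with the ground field, the set $S$ and the affine embedding all fixed. This extends a theorem of Levin, in which the field and $S$ may be enlarged, and answers both of the questions he raised. We also show that the algebraic points outside certain explicit linear families are far from integral: they satisfy an inequality of Roth type whose constant depends only on the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\mathbb{A}^n$ be a nonsingular, geometrically integral affine curve over a number field $k$. Write $\Ct$ for its nonsingular completion, $g$ for the genus, and $D=P_1+\cdots+P_q$ for the sum of the points of $(\Ct\setminus C)(\kbar)$. Throughout, $S$ is a finite set of places of the ground field which includes the archimedean ones, $S_F$ is the set of places of an extension $F$ above $S$, and $\Obar_{k,S}$ is the integral closure in $\kbar$ of the ring of $S$-integers $\O_{k,S}$. By Siegel's theorem \cite{Sie}, $C(\O_{k,S})$ can be infinite only if $g=0$ and $q\leq 2$. Alvanos, Bilu and Poulakis \cite{ABP} completed this to an exact criterion.

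\begin{theorem}[Siegel; Alvanos, Bilu, Poulakis]\label{tABP}
The set $C(\O_{k,S})$ is infinite if and only if it is nonempty, $g=0$, and one of the following holds: $q=1$; or $q=2$, the $P_i$ are $k$-rational and $|S|\geq2$; or $q=2$, the $P_i$ are conjugate and some place of $S$ splits in $k(P_1)$.
\end{theorem}

For points of higher degree, Levin \cite[Th.~1.3]{Lev} found the criterion that applies when $k$ and $S$ may be enlarged. The case $d=2$, $q\geq4$ is due to Corvaja and Zannier \cite{CZ}.

\begin{theorem}[Levin]\label{tLev}
Let $d\geq1$. The following are equivalent.
\begin{enumerate}[(1)]
\item For some finite extension $k'$ of $k$ and some finite set $S'$ of places of $k'$, the set $C(\Obar_{k',S'})$ has infinitely many points of degree at most $d$ over $k'$.
\item Some nonconstant $\phi:\Ct\to\mathbb{P}^1$ over $\kbar$, of degree at most $d$, maps $D$ into $\{0,\infty\}$.
\end{enumerate}
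\end{theorem}

Levin left three problems open. The first is to find a criterion for fixed $k$ and $S$. His examples \cite[Ex.~5.1, 5.2]{Lev} show that requiring $\phi$ to be defined over $k$ is neither necessary nor sufficient. The second is whether $\phi$ can be defined over $k'(P_1,\ldots,P_q)$ \cite[Question~5.3]{Lev}. The third is whether the rational fibres of such maps account for all but finitely many of the integral points \cite[Question~5.4]{Lev}. We solve all three.

The criterion uses maps to projective spaces of arbitrary dimension. For a finite Galois-stable set of points $\Sigma$ whose orbits are represented by $Q_1,\ldots,Q_s$, put
\[
\rho_S(\Sigma)=\sum_{j=1}^s\bigl(|S_{k(Q_j)}|-1\bigr)-\bigl(|S|-1\bigr).
\]

\begin{definition}\label{dpar}
Let $\psi:\Ct\to\mathbb{P}^r$, $r\geq1$, be a morphism over $k$ whose image lies in no hyperplane. Its degree is $\deg\psi^*\O(1)$. We call $\psi$ \emph{$S$-admissible} if
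\begin{enumerate}[(a)]
\item $r=1$ and $\psi(D)$ is a single point, or
\item $\psi(D)$ consists of $r+1$ linearly independent points and $\rho_S(\psi(D))>0$.
\end{enumerate}
A point $P\in C(\kbar)$ is \emph{$S$-parameterized} if the sum of its conjugates over $k$ is the pull-back of a $k$-rational hyperplane under an $S$-admissible morphism. Otherwise $P$ is \emph{$S$-isolated}.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Fix $C\subset\mathbb{A}^n$, $k$ and $S$. For every $d\geq1$, the set
\[
\{P\in C(\Obar_{k,S})\mid [k(P):k]=d\}
\]
is infinite if and only if it contains an $S$-parameterized point. Moreover, taking all degrees together, $C(\Obar_{k,S})$ contains only finitely many $S$-isolated points.
\end{theorem}

An admissible morphism of degree one is an isomorphism onto $\mathbb{P}^1$, so the case $d=1$ is Theorem~\ref{tABP}. The finiteness assertion comes from a stronger statement, which concerns all isolated points, integral or not. Let $h_D=m_{D,S}+N_{D,S}$ be the usual decomposition of the height into a proximity function and a counting function. On a set of integral points $N_{D,S}$ is bounded.

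\begin{theorem}\label{roth}
There is a constant $\delta>0$, depending only on $C$, such that
\[
m_{D,S}(P)<(1-\delta)\,h_D(P)
\]
for all but finitely many $S$-isolated points $P\in C(\kbar)$. The same $\delta$ works for every $S$, and with $k$ replaced by any finite extension.
\end{theorem}

For points of degree $d<q/2$, an inequality of this shape follows from a theorem of Vojta \cite{V92}. Levin \cite{LevW} proved such inequalities, with explicit constants and outside fibres of maps of low degree, in a number of further cases, notably on the projective line. Our $\delta$ is not explicit, but Theorem~\ref{roth} places no restriction on $g$, $q$ or the degree.

We draw two consequences. The first is a criterion which does not depend on the embedding.

\begin{corollary}\label{cfree}
For $d\geq1$, the following are equivalent.
\begin{enumerate}[(1)]
\item There is an infinite set of $(D,S)$-integral points of degree $d$ over $k$.
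\item Infinitely many points of degree $d$ over $k$ satisfy $m_{D,S}(P)\geq(1-\delta)h_D(P)$.
\item There is an $S$-admissible morphism of degree $d$.
\end{enumerate}
\end{corollary}

The second answers Levin's two questions affirmatively, and contains the implication (1)$\Rightarrow$(2) of Theorem~\ref{tLev}.

\begin{corollary}\label{cques}
Let $R\subset C(\kbar)$ be a set of $(D,S)$-integral points. For all but finitely many $P\in R$, there is a morphism $\phi:\Ct\to\mathbb{P}^1$ over $k(P_1,\ldots,P_q)$ with
\[
\deg\phi\leq[k(P):k],\qquad \phi(D)\subset\{0,\infty\},\qquad \phi(P)=1.
\]
\end{corollary}

For points of degree at most $d$, Levin settled his questions when $q>d$ or $\Ct=\mathbb{P}^1$ \cite[Th.~4.3]{Lev}. In general he obtained a version with no condition on $\phi(D)$ \cite[Th.~5.5]{Lev}.

As in \cite{Lev}, we view points of degree $d$ as rational points of $\Sym^d(C)$. We map this variety to the generalized Jacobian $G$ of $(\Ct,D)$, and observe that a torus which stabilizes the image of a family of divisors spans a subalgebra of $H^0(D,\O_D)$. If the subalgebra has more $S$-units than $k$ does, it yields an admissible morphism. The difficulty for fixed $S$ lies in the opposite case. There the Mordell--Lang theorem is not enough, because the family may dominate a semiabelian subvariety of $G$. We show instead that the toric part of the height is small, so that at each place the divisor is about equally close to all the $P_i$. Faltings' approximation theorem on the ordinary Jacobian then bounds this common proximity.

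Several ideas are borrowed. The use of Faltings' theorem adapts the proof of \cite[Th.~5.5]{Lev}. The subalgebra condition is modelled on Schmidt's theory of norm form equations \cite{Sch}; see also \cite{LevH}. Integral points are constructed by congruence conditions as in \cite{ABP}, and the use of isogenies to keep them irreducible is familiar from Hilbert irreducibility over algebraic groups \cite{Zan}.

Section~\ref{sdef} fixes notation, Section~\ref{ssemi} collects the results we quote, Section~\ref{smain} contains the proofs, and Section~\ref{sopen} gives examples and a remaining question.

We end with a comparison. The words ``isolated'' and ``parameterized'' come from the study of algebraic points on projective curves \cite{BELOV,VV}. There, finiteness of isolated points requires families parameterized by abelian varieties as well as by lines, and such families need not come from maps to curves of genus at most one \cite{DF}. By Theorem~\ref{main}, linear families suffice for integral points, over every $k$ and $S$.

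\section{Definitions}\label{sdef}

\subsection*{Algebras}
Let $K=k(P_1,\ldots,P_q)$, a Galois extension of $k$. Let $A=H^0(D,\O_D)$, the $k$-algebra of Galois-equivariant functions $P_i\mapsto a_i\in\kbar$. Thus $A\otimes K=K^q$. For a $k$-subalgebra $B\subset A$ (containing $1$), let $\O_{B,S}$ be the integral closure of $\O_{k,S}$ in $B$, and put
\[
\rho_S(B)=\rk\,\O_{B,S}^*/\O_{k,S}^*.
\]
By Dirichlet's unit theorem, $\rho_S(B)=\rho_S(\Sigma)$ when $B$ is the algebra of equivariant functions on $\Sigma$.

For a $k$-rational divisor $x$ on $\Ct$, let $\L(x)=H^0(\Ct,\O(x))\subset k(\Ct)$. For a function $f$ regular along $D$, put $\ev(f)=(f(P_1),\ldots,f(P_q))$. If $x$ is supported on $C$, then $\ev$ maps $\L(x)$ to $A$, with kernel $\L(x-D)$. We identify points of $\Sym^d(C)$ with effective divisors of degree $d$ supported on $C$. For $P\in C(\kbar)$, we write $x_P$ for the sum of the conjugates of $P$ over $k$.

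\subsection*{Heights}
For $w\in M_K$, normalize $\|\cdot\|_w$ so that the product formula holds and $h(b)=\sum_w\log^+\|b\|_w$ is the absolute height of $b\in K$. Fix an extension of each $w$ to $\kbar$. Choose global Weil functions $\lambda_{i,w}\geq0$ for the $P_i$ (see \cite[Ch.~10]{Lang}), and extend them additively to divisors on $C$. For $x\in\Sym^d(C)(k)$, put
\[
m_{D,S}(x)=\sum_{w\in S_K}\sum_{i=1}^q\lambda_{i,w}(x),\qquad
N_{D,S}(x)=\sum_{w\notin S_K}\sum_{i=1}^q\lambda_{i,w}(x),
\]
and $h_D=m_{D,S}+N_{D,S}$. The value of each of these functions at a point $P$ is its value at $x_P$ divided by $[k(P):k]$.

A set $R\subset C(\kbar)$ is \emph{$(D,S)$-integral} if there are constants $c_w$, almost all zero, with $\lambda_{i,w}(Q)\leq c_w$ for all $i$, all $w\notin S_K$ and all conjugates $Q$ over $k$ of points of $R$. The set $C(\Obar_{k,S})$ is $(D,S)$-integral.

The function $x\mapsto\lambda_{i,w}(x)$ is a Weil function for the ample divisor $E_i=\{x\mid x\geq P_i\}$ on $\Sym^d(\Ct)$ (see \cite[Lemmas 4.4, 4.5]{Lev} and their proofs). So $h_D$ is an ample height on $\Sym^d(\Ct)$.

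\subsection*{The generalized Jacobian}
Let $J$ be the Jacobian of $\Ct$, and let $G$ be the generalized Jacobian with modulus $D$ \cite[Ch.~V]{Ser}. It is a semiabelian variety over $k$. The group $G(\kbar)$ consists of the divisors of degree zero on $C$, modulo those of the form $\dv f$ with $\ev(f)=1$. Square brackets denote classes in $G$. The map $(x,x')\mapsto[x-x']$ is a $k$-morphism $\Sym^d(C)^2\to G$.

For $a\in(\kbar^*)^q$, put $\iota(a)=[\dv f]$, where $f$ is any function with $\ev(f)=a$. The homomorphism $\iota$ has the constant vectors as its kernel, and its image is the torus $T=\ker(G\to J)$. By Hilbert's Theorem 90, $T(k)=\iota(A^*)$.

\section{Approximation on abelian and semiabelian varieties}\label{ssemi}

Let $G'$ be a semiabelian variety over $\Qbar$ and let $X\subset G'$ be an irreducible closed subvariety. We begin with the Mordell--Lang theorem \cite{Fal2,V96}.

\begin{theorem}[Faltings, Vojta]\label{tML}
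If $\Gamma\subset G'(\Qbar)$ is a finitely generated subgroup, then $X\cap\Gamma$ is covered by finitely many translates of semiabelian subvarieties, each contained in $X$.
\end{theorem}

Let $Z(X)$ be the union of the positive-dimensional translates of semiabelian subvarieties contained in $X$. It is closed, and $Z(X)\neq X$ if $X$ has finite stabilizer \cite{Abr}.

Let $T'$ be the maximal torus of $G'$. Coordinates $T'\cong\mathbb{G}_m^l$ and a symmetric ample line bundle on $G'/T'$ determine a canonical height $\hat h=\hl+\hq$ on $G'(\Qbar)$; see \cite{Rem}. Here $\hq$ is the N\'eron--Tate height of the image in $G'/T'$. The function $\hl\geq0$ is subadditive and satisfies $\hl(mz)=|m|\hl(z)$ for $m\in\mathbb{Z}$. On $T'$, it is bounded above and below by positive multiples of the sum of the heights of the coordinates.

R\'emond \cite{Rem} proved the following theorem. The cones occurring in it were introduced, for tori, by Evertse \cite{Ev}.

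\begin{theorem}[R\'emond]\label{tRem}
There is an $\epsilon_0>0$, depending only on $G'$, $\hat h$ and $X$, with the following property. For every finitely generated subgroup $\Gamma\subset G'(\Qbar)$, the height $\hat h$ is bounded on
\[
(X\setminus Z(X))(\Qbar)\cap\{\gamma+y\mid\gamma\in\Gamma,\ \hat h(y)\leq\epsilon_0(1+\hat h(\gamma))\}.
\]
\end{theorem}

The independence of $\epsilon_0$ from $\Gamma$ is used only to make $\delta$ independent of $k$ and $S$. Theorem~\ref{main} and Corollary~\ref{cques} do not need Theorem~\ref{tRem} at all (Remark~\ref{rML}).

Next we recall Faltings' approximation theorem \cite[Th.~2]{Fal1}. For Weil functions of closed subschemes, see \cite{Sil}.

\begin{theorem}[Faltings]\label{tFal}
Let $Y$ be a closed subset of an abelian variety $J'$, both defined over a number field $F$, and let $h_{J'}$ be an ample height. Let $w\in M_F$ and $\epsilon>0$. Then $\lambda_{Y,w}(z)\leq\epsilon h_{J'}(z)+O(1)$ for all $z\in J'(F)\setminus Y$.
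\end{theorem}

Finally, we need N\'eron's local symbol on a curve and its symmetry; see \cite{Ner} and \cite[Ch.~11, \S3]{Lang}.

\begin{theorem}[N\'eron]\label{tNer}
For all $i,j$ there is a global Weil function $(\nu_{ij,w})_{w\in M_K}$ for $P_i-P_j$ whose additive extension to divisors satisfies
\[
\nu_{ij,w}(\dv f)=-\log\|f(P_i)/f(P_j)\|_w
\]
for every $f\in\kbar(\Ct)^*$ with no zero or pole on $D$.
\end{theorem}

So each $\nu_{ij,w}$ induces a homomorphism $G(\kbar)\to\mathbb{R}$. For $z\in G(k)$, put
\[
\ell_w(z)=\max_{i,j}|\nu_{ij,w}(z)|,\qquad \ell(z)=\sum_{w\in M_K}\ell_w(z).
\]
The sum is finite, and these functions are even and subadditive. We have
\begin{equation}\label{etorus}
\ell_w(\iota(a))=\max_{i,j}\log\|a_i/a_j\|_w\qquad(a\in A^*).
\end{equation}
Both $\nu_{ij,w}$ and $\lambda_{i,w}-\lambda_{j,w}$ are Weil functions for $P_i-P_j$. Hence, for fixed $x_1\in\Sym^d(C)(k)$, there are constants $c_w$, almost all zero, such that
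\begin{equation}\label{eosc}
\Bigl|\ell_w([x-x_1])-\bigl(\max_i\lambda_{i,w}(x)-\min_i\lambda_{i,w}(x)\bigr)\Bigr|\leq c_w
\end{equation}
for all $x\in\Sym^d(C)(k)$.

\begin{lemma}\label{lfg}
Let $x_1\in\Sym^d(C)(k)$. As $x$ runs over the points of $\Sym^d(C)(k)$ supported in a fixed $(D,S)$-integral set, the classes $[x-x_1]$ stay in a finitely generated group.
\end{lemma}

\begin{proof}
By \eqref{eosc}, there is a finite set $S'\subset M_K$ containing $S_K$ such that these classes lie in the group $\{z\in G(k)\mid\ell_w(z)=0\text{ for }w\notin S'\}$. Its image in $J(k)$ is finitely generated by the Mordell--Weil theorem. Its intersection with $T(k)$ is finitely generated by \eqref{etorus} and the unit theorem.
\end{proof}

\section{Proof of the main theorem}\label{smain}

We first express Definition~\ref{dpar} in terms of the evaluation map.

\begin{lemma}\label{lequiv}
Let $P\in C(\kbar)$ and $x=x_P$. Then $P$ is $S$-parameterized if and only if
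\begin{enumerate}[(i)]
\item $\L(x-D)\neq0$, or
\item $\ev(\L(x))$ contains a subalgebra $B\subset A$ with $\rho_S(B)>0$.
\end{enumerate}
In particular, an $S$-isolated point has degree less than $g+q$.
\end{lemma}

\begin{proof}
Since $x$ is a prime divisor over $k$, every nonconstant element of $\L(x)$ has polar divisor exactly $x$. So a subspace $V\subset\L(x)$ with $1\in V$ and $\dim V=r+1\geq2$ defines a nondegenerate morphism $\psi_V:\Ct\to\mathbb{P}^r$, under which $x$ is the pull-back of a $k$-rational hyperplane. Up to coordinates, every nondegenerate morphism with this property is some $\psi_V$.

The map $\psi_V$ is of type (a) exactly when $V$ is spanned by $1$ and a nonzero function vanishing on $D$. Such a $V$ exists exactly when (i) holds.

Suppose that $\psi_V$ is of type (b), and let $B\subset A$ be the algebra of equivariant functions on $\psi_V(D)$. Then $\ev(V)\subset B$. The $r+1$ points of $\psi_V(D)$ are independent, so both spaces have dimension $r+1$, and (ii) holds. Conversely, given $B$ as in (ii), choose $V\ni1$ which $\ev$ maps isomorphically onto $B$. Note that $B\neq k$. The points of $\psi_V(D)$ are given by the $k$-algebra homomorphisms $B\to\kbar$. There are $\dim B$ of these and they are linearly independent, so $\psi_V$ is of type (b).

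If $\deg x\geq g+q$, then (i) holds by Riemann--Roch.
\end{proof}

\begin{lemma}\label{lphi}
If $P$ is $S$-parameterized, there is a morphism $\phi$ as in Corollary~\ref{cques}.
\end{lemma}

\begin{proof}
There is a nonconstant $f\in\L(x_P)\otimes K$ with $f(D)\subset\{0,1\}$. In case (i) this is clear. In case (ii), the subalgebra $B\otimes K$ of $K^q$ contains an idempotent other than $0$ and $1$, and we take $f$ to be a lift of it. The function $f$ has a pole at some conjugate of $P$. Replacing $f$ by a Galois conjugate, we may assume that it has a pole at $P$. Now take $\phi=f/(f-1)$.
\end{proof}

We turn to the construction of integral points. The next lemma lets us move an integral divisor in its linear system without changing $S$ or the embedding.

\begin{lemma}\label{lmove}
Let $x\in\Sym^d(C)(k)$ be supported in $C(\Obar_{k,S})$, and let $\Lambda$ be the $\O_{k,S}$-span of a basis $f_1,\ldots,f_l$ of $\L(x)$. There is an integer $M\geq1$ such that $x+\dv f$ is supported in $C(\Obar_{k,S})$ whenever $f\in1+M\Lambda$ and $\ev(f)\in\O_{A,S}^*$.
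\end{lemma}

\begin{proof}
It suffices to treat one nonconstant coordinate function $y$ on $C$. Let $\sum e_iP_i$ be its polar divisor, and let $\Nm$ be the norm from $\kbar(\Ct)$ to $\kbar(y)$, whose values we write as rational functions of a variable $Y$. For an effective divisor $z=\sum Q_j$ on $C$, put $\chi_z=\prod_j(Y-y(Q_j))$.

Suppose that $f\in\L(x)\otimes\kbar$ has no zero on $D$. Then $\Nm(f)$ has divisor $y_*\dv f$ and takes the value $\prod f(P_i)^{e_i}$ at infinity. Therefore
\begin{equation}\label{enorm}
\chi_x\cdot\Nm(f)=\Bigl(\prod_{i=1}^qf(P_i)^{e_i}\Bigr)\chi_{x+\dv f}.
\end{equation}
Write $f=1+\sum b_jf_j$. The left side of \eqref{enorm} is a polynomial in $b=(b_1,\ldots,b_l)$ with coefficients in $k(Y)$. It is a polynomial in $Y$ for a Zariski dense set of $b$, so it lies in $k[b,Y]$. At $b=0$ it equals $\chi_x\in\O_{k,S}[Y]$. Hence, for a suitable $M$, it lies in $\O_{k,S}[Y]$ whenever all $b_j\in M\O_{k,S}$. If in addition the $f(P_i)$ are $S$-units, then the monic polynomial $\chi_{x+\dv f}$ has $S$-integral coefficients, and so its roots are $S$-integral.
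\end{proof}

The first half of Theorem~\ref{main} is the following.

\begin{theorem}\label{tcon}
If $C(\Obar_{k,S})$ contains an $S$-parameterized point $P$ of degree $d$, then it contains infinitely many points of degree exactly $d$.
\end{theorem}

\begin{proof}
Let $x=x_P$. Suppose first that there is a nonzero $f\in\L(x-D)$. Then $f$ has degree $d$. By Lemma~\ref{lmove}, there is an integer $M'\geq 1$ such that the fibre $x+\dv(1+M'bf)$ of $f$ is supported in $C(\Obar_{k,S})$ for all $b\in\mathbb{Z}$. By Hilbert's irreducibility theorem, infinitely many of these fibres are prime divisors over $k$.

Now suppose that $\L(x-D)=0$, and let $B$ be as in Lemma~\ref{lequiv}(ii). Let $\sigma:B\to\L(x)$ be the linear map inverse to $\ev$, so that $\sigma(1)=1$. Choose $u\in\O_{B,S}^*$ such that $\tau=\iota(u)$ has infinite order. After replacing $u$ by a power, we may assume that $\sigma(u^b)\in1+M\Lambda$ for all $b\in\mathbb{Z}$, and that the Zariski closure $T_0$ of $\mathbb{Z}\tau$ in $T$ is connected.

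Every $t\in T_0(\kbar)$ equals $\iota(a)$ for some $a\in(B\otimes\kbar)^*$, and we put $x_t=x+\dv\sigma(a)$. This defines a $k$-morphism $T_0\to\Sym^d(C)$ with $[x_t-x]=t$. The divisors $x_{b\tau}$ are distinct, and they are supported in $C(\Obar_{k,S})$ by Lemma~\ref{lmove}. It remains to show that infinitely many of them are prime over $k$. Assume the contrary.

For $0<e<d$, the variety
\[
V_e=\{(t,y,y')\in T_0\times\Sym^e(C)\times\Sym^{d-e}(C)\mid y+y'=x_t\}
\]
is finite over $T_0$. Consider the geometric components of the $V_e$ which dominate $T_0$, and let $m\geq1$ be a common multiple of their degrees over $T_0$. By assumption, all but finitely many points of the dense set $m\mathbb{Z}\tau$ lift to a $k$-point of some $V_e$. So one of these components, $W$, contains a dense set of $k$-points lying over $m\mathbb{Z}\tau$. In particular, $W$ is defined over $k$. Fix one such point $(mb_0\tau,y_0,y_0')$, and define
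\[
\beta:W\to G\times G,\qquad\beta(t,y,y')=([y-y_0],[y'-y_0']).
\]

The map $\beta$ is injective. Indeed, let $(t,y,y')\in W(\kbar)$. If $y+\dv f$ is effective and $\ev(f)=1$, then $f-1$ is a section of $\O(y-D)$. Since $y\leq x_t\sim x$ and $\L(x-D)=0$, we get $f=1$. So $y$ is determined by $[y-y_0]$. The same holds for $y'$, and $t=[y+y'-x]$.

By Lemma~\ref{lfg} and Theorem~\ref{tML}, the closure $H$ of $\beta(W)$, which contains $0$, is a semiabelian subvariety of $G\times G$. It is defined over $k$. The addition map $s:H\to G$ satisfies $s\beta(t,y,y')=t-mb_0\tau$. As $\dim H=\dim W=\dim T_0$, the map $s$ is an isogeny onto $T_0$. Since $s\beta$ is finite, so is $\beta:W\to H$. Thus $\beta$ is bijective, and hence birational. It follows that $\deg s$ divides $m$, and there is a $k$-homomorphism $s':T_0\to H$ with $ss'=[m]$.

The point $s'(-b_0\tau)\in H(k)$ has a unique preimage $(t,y,y')$ under $\beta$, which is therefore $k$-rational. Applying $s$ gives $t=0$. Thus $x=y+y'$ over $k$, although $x$ is prime. This is a contradiction.
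\end{proof}

The other half of Theorem~\ref{main}, together with Theorem~\ref{roth}, will follow from the next result. As the ground field is to vary, we write $k_0$ for the original one.

\begin{theorem}\label{tkey}
Let $W$ be an irreducible closed subvariety of $\Sym^d(C)$ over $\Qbar$. There are a dense open subset $W^\circ\subset W$ and a constant $c_W$ with the following property. Let $k\supset k_0$ be a number field over which $W$ is defined, and let $S$ be a finite set of places of $k$ containing the archimedean places. Then
\[
h_D(x)\leq c_WN_{D,S}(x)+O(1)
\]
for all $x\in W^\circ(k)$ satisfying neither condition of Lemma~\ref{lequiv}. Only the term $O(1)$ depends on $k$ and $S$.
\end{theorem}

We need three lemmas. The first says that a divisor which fails condition (i) cannot be close to all the $P_i$ at the same place.

\begin{lemma}\label{lmin}
Let $w\in M_K$ and $\epsilon>0$. For all $x\in\Sym^d(C)(k)$ with $\L(x-D)=0$,
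\[
\min_i\lambda_{i,w}(x)\leq\epsilon h_D(x)+O(1).
\]
\end{lemma}

\begin{proof}
The left side is a Weil function for the subscheme $F=\bigcap_iE_i$ of $\Sym^d(\Ct)$, so it is bounded if $F$ is empty. Otherwise, let $p:\Sym^d(\Ct)\to J$ send $x$ to the class of $x-dP_1$, and let $Y=p(F)$. Both are defined over $K$. If $p(x)\in Y$, then $x$ is linearly equivalent to a divisor $x'\geq D$, so $\L(x-D)\neq0$. Hence $p(x)\notin Y$ for the divisors under consideration.

The support of $F$ lies in $p^{-1}(Y)$, so $\lambda_{F,w}(x)\leq c\,\lambda_{Y,w}(p(x))+O(1)$ for some constant $c$ \cite[Th.~2.1]{Sil}. Since $h_D$ is ample, $h_J(p(x))=O(h_D(x)+1)$. The lemma now follows from Theorem~\ref{tFal}.
\end{proof}

The other two lemmas concern units. It matters that the factor $2$ in each is independent of $k$ and $S$.

\begin{lemma}\label{lunit}
For every $a\in A^*$ there is a $u\in\O_{A,S}^*$ such that
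\[
\ell(\iota(a/u))\leq2\sum_{w\notin S_K}\ell_w(\iota(a))+O(1),
\]
where $O(1)$ is independent of $a$.
\end{lemma}

\begin{proof}
Give $V=\mathbb{R}^q/\mathbb{R}(1,\ldots,1)$ the norm $|\xi|=\max_{i,j}(\xi_i-\xi_j)$. Let $\xi_w(a)\in V$ be the class of $(\log\|a_i\|_w)_i$, so that $|\xi_w(a)|=\ell_w(\iota(a))$. The group $\Gal(K/k)$ permutes both the places $w$ and the indices $i$. The family $(\xi_w(a))_w$ is invariant under this action, and its sum is zero.

Let $V_0$ be the space of families in $\bigoplus_{w\in S_K}V$ with sum zero. By the unit theorem, $(\O_{K,S_K}^*)^q\otimes\mathbb{R}$ maps onto $V_0$. Taking invariants, we see that the image of $\O_{A,S}^*$ spans the invariant subspace of $V_0$. So every invariant vector lies within a bounded distance of this image.

Put $\eta=\sum_{w\notin S_K}\xi_w(a)$. The vector $(\xi_w(a)+\eta/|S_K|)_{w\in S_K}$ lies in $V_0$ and is invariant. Choose $u$ whose image is within a bounded distance of it. Then $\sum_{w\in S_K}|\xi_w(a/u)|\leq|\eta|+O(1)$, while $\xi_w(a/u)=\xi_w(a)$ for $w\notin S_K$. Adding the two contributions gives the result.
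\end{proof}

\begin{lemma}\label{lrank}
Let $\sim$ be a Galois-stable equivalence relation on $\{1,\ldots,q\}$, and let $B=\{b\in A\mid b_i=b_j\text{ whenever }i\sim j\}$. If $\rho_S(B)=0$, then
\[
\ell(\iota(u))\leq2\sum_{i\sim j}h(u_i/u_j)\qquad\text{for all }u\in\O_{A,S}^*,
\]
where the sum is over ordered pairs.
\end{lemma}

\begin{proof}
Let $I(i)$ be the class of $i$, and put $u_i'=\prod_{j\in I(i)}u_j^{q!/|I(i)|}$. Then $u'\in\O_{B,S}^*$, so some power of $u'$ lies in $k^*$. Hence, for each $w$, the mean of $\log\|u_j\|_w$ over a class is the same for all classes. Each $\log\|u_i\|_w$ differs from this common mean by at most $\max_{j\sim j'}\log\|u_j/u_{j'}\|_w$. By \eqref{etorus}, $\ell_w(\iota(u))\leq2\sum_{i\sim j}\log^+\|u_i/u_j\|_w$. Now sum over $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tkey}]
We first make some choices over $\Qbar$, independent of $k$ and $S$. Fix $x_0\in W(\Qbar)$, put $\alpha(x)=[x-x_0]$, and let $X$ be the closure of $\alpha(W)$ in $G$. Let $H$ be the identity component of the stabilizer of $X$, and let $\pi:G\to G'=G/H$ be the quotient map. Then $X'=\pi(X)$ is closed and has finite stabilizer, so $Z(X')\neq X'$. Choose a dense open subset $X^\circ\subset X$ which is contained in $\alpha(W)$ and disjoint from $\pi^{-1}(Z(X'))$. Put $W^\circ=W\cap\alpha^{-1}(X^\circ)$. Fix a canonical height on $G'$, and let $\epsilon_0\leq1$ be given by Theorem~\ref{tRem} for $X'$.

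Let $T_H\subset\mathbb{G}_m^q$ be the identity component of the kernel of $\pi\iota$. Write $i\sim j$ if $a_i=a_j$ for all $a\in T_H$. The homomorphism $\pi\iota$ takes values in the maximal torus $T'$ of $G'$, and its coordinates are monomials in the ratios $a_i/a_j$. If $i\sim j$, then a power of the character $a_i/a_j$ is trivial on $\ker\pi\iota$, and so is the pull-back of a character of $T'$. Also $h(a_i/a_j)\leq\ell(\iota(a))$ by \eqref{etorus}. Hence there is a constant $c_1\geq1$, independent of $k$ and $S$, such that
\begin{equation}\label{ecomp}
c_1^{-1}\sum_{i\sim j}h(a_i/a_j)\leq\hl(\pi\iota(a))\leq c_1\,\ell(\iota(a))\qquad(a\in A^*).
\end{equation}

Now fix $k$ and $S$. Let $\mathcal{R}$ be the set of $x\in W^\circ(k)$ satisfying neither condition of Lemma~\ref{lequiv}. We may assume that $\mathcal{R}$ contains a divisor $x_1$, which we fix.

\smallskip
\emph{Step 1: the algebra attached to the stabilizer.}
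The closure of $\{[x-x_1]\mid x\in W\}$ is a translate of $X$ defined over $k$. So $H$ is defined over $k$, and $\sim$ is Galois-stable. Let $B\subset A$ be the corresponding subalgebra, as in Lemma~\ref{lrank}. By the linear independence of characters, $T_H$ spans $B\otimes\kbar$.

The condition $\alpha(x_1)+\iota(a)\in X^\circ$ is open on $T_H$ and holds at $a=1$, so it holds on a dense subset. For such an $a$, there is an effective divisor $x$ with $[x-x_1]=\iota(a)$. This means that $x=x_1+\dv f$ with $\ev(f)=a$, and then $f\in\L(x_1)\otimes\kbar$. The linear space $\ev(\L(x_1))\otimes\kbar$ therefore contains $T_H$, and so $B\subset\ev(\L(x_1))$. Since $x_1$ fails (ii), we have $\rho_S(B)=0$. By Lemma~\ref{lrank} and \eqref{ecomp},
\begin{equation}\label{eunits}
\ell(\iota(u))\leq2c_1\hl(\pi\iota(u))\qquad(u\in\O_{A,S}^*).
\end{equation}

\smallskip
\emph{Step 2: decomposing the class of $x$.}
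Let $x\in\mathcal{R}$, and write $N=N_{D,S}(x)$ and $\omega=1+\sqrt{h_D(x)}$. From now on, implied constants may depend on $k$ and $S$, but not on $x$.

Write the image of $G(k)$ in $J(k)$ as a finite direct sum of cyclic groups, and lift their generators to $z_1,\ldots,z_s\in G(k)$. The image of $[x-x_1]$ in $J$ has N\'eron--Tate height $O(\omega^2)$, and this height is positive definite on $J(k)\otimes\mathbb{R}$. So we can write
\[
[x-x_1]=z+\iota(a),\qquad z=\sum_jn_jz_j,\qquad n_j=O(\omega),\qquad a\in A^*.
\]
By subadditivity, $\ell(z)=O(\omega)$ and $\hl(\pi(z))=O(\omega)$. By \eqref{eosc}, we have $\sum_{w\notin S_K}\ell_w([x-x_1])\leq N+O(1)$, and so $\sum_{w\notin S_K}\ell_w(\iota(a))\leq N+O(\omega)$. Lemma~\ref{lunit} now gives $a=ut$, with $u\in\O_{A,S}^*$ and
\begin{equation}\label{et}
\ell(\iota(t))\leq2N+O(\omega).
\end{equation}

\smallskip
\emph{Step 3: bounding the unit.}
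Let $\Gamma\subset G'(\Qbar)$ be the group generated by the images of $\alpha(x_1)$, the $z_j$ and $\iota(\O_{A,S}^*)$. It is finitely generated and does not depend on $x$. Put
\[
\gamma=\pi(\alpha(x_1)+z+\iota(u))\in\Gamma,\qquad y=\pi\iota(t)\in T'(\Qbar).
\]
Then $\gamma+y=\pi\alpha(x)$ lies in $X'\setminus Z(X')$, and $\hat h(y)=\hl(y)$.

If $\hat h(y)\leq\epsilon_0(1+\hat h(\gamma))$, then $\hat h(\gamma+y)=O(1)$ by Theorem~\ref{tRem}, and so $\hl(\gamma)\leq\hl(y)+O(1)$. Otherwise $\hl(\gamma)\leq\hat h(\gamma)\leq\epsilon_0^{-1}\hl(y)$. In both cases,
\begin{equation}\label{egamma}
\hl(\gamma)\leq\epsilon_0^{-1}\hl(y)+O(1).
\end{equation}
With \eqref{ecomp} and \eqref{et}, this gives
\[
\hl(\pi\iota(u))\leq\hl(\gamma)+O(\omega)\leq2c_1\epsilon_0^{-1}N+O(\omega).
\]
By \eqref{eunits}, $\ell(\iota(u))\leq4c_1^2\epsilon_0^{-1}N+O(\omega)$. Adding the estimates for $z$, $t$ and $u$, we obtain
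\begin{equation}\label{eell}
\ell([x-x_1])\leq c_2N+O(\omega),\qquad c_2=2+4c_1^2\epsilon_0^{-1}.
\end{equation}

\smallskip
\emph{Step 4: the places in $S$.}
By \eqref{eosc}, \eqref{eell} and Lemma~\ref{lmin}, for any $\epsilon>0$,
\begin{align*}
m_{D,S}(x)&\leq q\sum_{w\in S_K}\max_i\lambda_{i,w}(x)\\
&\leq q\,\ell([x-x_1])+q\sum_{w\in S_K}\min_i\lambda_{i,w}(x)+O(1)\\
&\leq qc_2N+q|S_K|\,\epsilon\,h_D(x)+O(\omega).
\end{align*}
Take $\epsilon=1/(4q|S_K|)$. The term $O(\omega)$ is at most $\frac14h_D(x)+O(1)$. Since $h_D(x)=m_{D,S}(x)+N$, the theorem follows with $c_W=2(qc_2+1)$.
\end{proof}

\begin{remark}\label{rML}
Suppose that $x$ is restricted to divisors supported in a fixed $(D,S)$-integral set. By Lemma~\ref{lfg} and Theorem~\ref{tML}, the point $\pi\alpha(x)\in X'\setminus Z(X')$ then takes only finitely many values. So \eqref{egamma} holds without Theorem~\ref{tRem}.
\end{remark}

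We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{roth}]
Let $Y\subset\Sym^d(C)$ be a nonempty closed subset defined over $k_0$. For each geometric component $W$ of $Y$, take $W^\circ$ from Theorem~\ref{tkey} and shrink it so that it meets no other component. The union of the $W^\circ$ contains a dense open subset $Y^\circ$ of $Y$ defined over $k_0$. A point $x\in Y^\circ(k)$ lies on exactly one component $W$. This component is therefore defined over $k$, and Theorem~\ref{tkey} applies to $x$ if $x=x_P$ with $P$ an $S$-isolated point.

Start from $Y=\Sym^d(C)$ and replace $Y$ by $Y\setminus Y^\circ$ repeatedly. The process ends after finitely many steps and does not depend on $k$ or $S$. By Lemma~\ref{lequiv}, only $d<g+q$ need be considered. We obtain a constant $c\geq1$, depending only on $C$, such that
\[
h_D(P)\leq c\,N_{D,S}(P)+O(1)
\]
for all $S$-isolated points $P$. Put $\delta=1/(2c)$. The $S$-isolated points with $N_{D,S}(P)\leq\delta h_D(P)$ have bounded height and bounded degree, so they are finite in number by Northcott's theorem.
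\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cques}]
On a $(D,S)$-integral set, $N_{D,S}$ is bounded. By Theorem~\ref{roth}, Lemma~\ref{lequiv} and Northcott's theorem, such a set contains only finitely many $S$-isolated points. Together with Theorem~\ref{tcon}, this proves Theorem~\ref{main}. Together with Lemma~\ref{lphi}, it proves Corollary~\ref{cques}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cfree}]
Northcott's theorem gives (1)$\Rightarrow$(2), and Theorem~\ref{roth} gives (2)$\Rightarrow$(3). Let $\psi$ be as in (3). A general $k$-rational pencil of hyperplanes defines a map $\Ct\to\mathbb{P}^1$ of degree $d$ whose fibres are pull-backs of hyperplanes under $\psi$. By Hilbert's irreducibility theorem, some $k$-rational fibre is prime and disjoint from $D$. This gives an $S$-parameterized point of degree $d$. It becomes $S$-integral after the coordinates of $\mathbb{A}^n$ are multiplied by a suitable integer, and then Theorem~\ref{tcon} gives (1).
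\end{proof}

The only property of the coordinates used above is that they define a finite morphism $C\to\mathbb{A}^n$. So Theorem~\ref{main} also settles the case of a singular affine curve, on taking $C$ to be its normalization.

\section{Some examples and open questions}\label{sopen}

Our first example shows that projective spaces of every dimension are needed in Definition~\ref{dpar}.

\begin{example}
Let $\Ct=\mathbb{P}^1$, and let $D$ be a single Galois orbit of size $q\geq3$ such that there is no field strictly between $k$ and $F=k(P_1)$. The subalgebras of $A\cong F$ are $k$ and $F$. An archimedean place of $k$ has at least two extensions to $F$, so $\rho_S(F)>0$. For a divisor $x$ of degree $d$, condition (i) of Lemma~\ref{lequiv} holds exactly when $d\geq q$, and condition (ii) exactly when $d\geq q-1$.

Thus, for every $S$, infinite $(D,S)$-integral sets of points of degree $d$ exist if and only if $d\geq q-1$. By contrast, the threshold in Theorem~\ref{tLev} is $d\geq q/2$. For $d=q-1$, the only admissible morphism, up to coordinates, is the embedding of $\mathbb{P}^1$ as a rational normal curve in $\mathbb{P}^{q-1}$. The case $q=3$ explains \cite[Ex.~5.1]{Lev}.
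\end{example}

The next example goes beyond the range of Runge's method.

\begin{example}
Let $k=\mathbb{Q}$ and $S=\{\infty\}$, and suppose that each $P_i$ is rational or imaginary quadratic. Then $\rho_S(B)=0$ for every $B\subset A$. So all but finitely many points $P$ with algebraic integer coordinates satisfy $\L(x_P-D)\neq0$. In degrees $d<q$ this is the finiteness given by Runge's method (compare \cite[Ex.~5.2]{Lev}), but the conclusion holds in every degree.

For instance, let $C$ be the curve $Y^2=F(X)$, where $F\in\mathbb{Z}[X]$ is monic, squarefree and of degree four. All but finitely many quadratic integral points of $C$ have $X\in\mathbb{Z}$, whatever the rank of $J(\mathbb{Q})$. Here $\Sym^2(C)\to G$ is birational, so Theorem~\ref{tML} alone says nothing about the Zariski closure of these points. The conclusion does depend on $S$. On $Y^2=X^4+1$, the equations $Y+X^2=2^m$ give infinitely many quadratic points which are integral over $\mathbb{Z}[1/2]$ and have $X$ irrational.
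\end{example}

Finally, $\delta$ cannot be chosen independently of the curve.

\begin{example}\label{exdelta}
Let $|S|\geq2$, and let $\phi\in k(\mathbb{P}^1)$ have degree $d$ and only simple zeros and poles. Let $D$ consist of these $2d$ points and one further rational point, so that $q=2d+1$. By Lemma~\ref{lphi}, every point of degree at most $d$ is $S$-isolated. The infinitely many points of $C$ in $\phi^{-1}(\O_{k,S}^*)$ satisfy $m_{D,S}(P)\geq(1-1/q)h_D(P)-O(1)$. Hence $\delta\leq1/q$.
\end{example}

Our proof does not determine the best $\delta$, and it gives no bound for the heights of the isolated integral points. Example~\ref{exdelta} suggests the following question, which we have not been able to answer.

\begin{question}
Does Theorem~\ref{roth} hold with a constant $\delta$ depending only on $q$? If so, what is the best such constant?
\end{question}

\begin{thebibliography}{99}

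\bibitem{Abr} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. \textbf{90} (1994), 37--52.

\bibitem{ABP} P. Alvanos, Yu. Bilu, and D. Poulakis, \emph{Characterizing algebraic curves with infinitely many integral points}, Int. J. Number Theory \textbf{5} (2009), 585--590.

\bibitem{BELOV} A. Bourdon, \"O. Ejder, Y. Liu, F. Odumodu, and B. Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019), 106824.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On integral points on surfaces}, Ann. of Math. (2) \textbf{160} (2004), 705--726.

\bibitem{DF} O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. \textbf{88} (1993), 235--249.

\bibitem{Ev} J.-H. Evertse, \emph{Points on subvarieties of tori}, A panorama of number theory or the view from Baker's garden, Cambridge Univ. Press, 2002, pp.~214--230.

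\bibitem{Fal1} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

\bibitem{Fal2} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, pp.~175--182.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{LevH} A. Levin, \emph{On the Zariski-density of integral points on a complement of hyperplanes in $\mathbb{P}^n$}, J. Number Theory \textbf{128} (2008), 96--104.

\bibitem{LevW} A. Levin, \emph{Wirsing-type inequalities}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014), 685--710.

\bibitem{Lev} A. Levin, \emph{Integral points of bounded degree on affine curves}, Compos. Math. \textbf{152} (2016), 754--768. Numbering follows arXiv:1402.2346.

\bibitem{Ner} A. N\'eron, \emph{Quasi-fonctions et hauteurs sur les vari\'et\'es ab\'eliennes}, Ann. of Math. (2) \textbf{82} (1965), 249--331.

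\bibitem{Rem} G. R\'emond, \emph{Approximation diophantienne sur les vari\'et\'es semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 191--212.

\bibitem{Sch} W. M. Schmidt, \emph{Norm form equations}, Ann. of Math. (2) \textbf{96} (1972), 526--551.

\bibitem{Ser} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem{Sie} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no.~1.

\bibitem{Sil} J. H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.

\bibitem{VV} B. Viray and I. Vogt, \emph{Isolated and parameterized points on curves}, arXiv:2406.14353.

\bibitem{V92} P. Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. \textbf{5} (1992), 763--804.

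\bibitem{V96} P. Vojta, \emph{Integral points on subvarieties of semiabelian varieties, I}, Invent. Math. \textbf{126} (1996), 133--181.

\bibitem{Zan} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}
\end{document}
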